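\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\logit}{\operatorname{logit}}

\title{Instrumented difference-in-differences\\ without a choice of outcome scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instrumented difference-in-differences allows for unmeasured confounding and for an instrument that is directly related to the outcome. It requires the analyst to know a scale, such as the additive or the multiplicative one, on which the exposure effect and the time trend do not depend on the instrument. We show that for continuous outcomes this knowledge is unnecessary. We represent the effect and the trend by two unknown increasing maps. Under a one-directional trend and regular tails, a binary instrument and two periods identify both maps globally, provided that the instrument--exposure association is stronger in one period on the risk difference scale and on both risk ratio scales. No group needs to have a stable exposure rate. For constant exposure probabilities, this condition is also necessary apart from boundary cases, and it is the condition under which the multiplicative structural mean model has a single solution. We construct a rank-based confidence band that is valid at every sample size and determine the exponent of its width. The width is of order $n^{-1/2}$ above an explicit threshold. Below the threshold it is larger, and no procedure has a better exponent. When the effect and the trend are shifts on the same unknown scale, the rate $n^{-1/2}$ is recovered under a non-degeneracy condition.
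\end{abstract}

\section{Introduction}

Observational studies of treatment effects are often confounded by variables that were not recorded. Instrumental variables and difference-in-differences are two standard remedies, and the instrumented difference-in-differences design combines them (Ye et al., 2023). It compares the outcome trends of two groups, defined by an instrument, whose exposure trends differ. The instrument may affect the outcome directly or share causes with it, as long as this relation is stable over time.

Stability is a statement about a scale. Trends that are parallel for an outcome are in general not parallel for its logarithm (Roth and Sant'Anna, 2023). Ye et al.\ (2023) work on the additive scale. Vo et al.\ (2024) recast the design as a structural mean model, add the multiplicative scale, and note that their construction does not carry over to a logistic link. Related work covers staggered adoption, doubly robust estimation and case-control sampling (Miyaji, 2024; Raaschou-Pedersen, 2026; Le et al., 2026), again with the scale fixed in advance. Subject knowledge seldom says which scale is right. This raises the question of whether the design needs a known scale at all.

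Each parent design has a scale-free version. The changes-in-changes model of Athey and Imbens (2006) uses an unexposed control group, and the quantile model of Chernozhukov and Hansen (2005) uses a valid instrument. Two papers come closest to combining them. De Chaisemartin and D'Haultf{\oe}uille (2018) point identify effects among switchers when the exposure rate in one group is stable, and otherwise give bounds. Bruneel-Zupanc and Beyhum (2024) combine two invalid instruments in a quantile model. When these are the group and the period, their model lets the effect vary freely over time, so that with two periods at least three groups are needed to have as many equations as unknowns. Neither result point identifies effects in the basic design, in which there are two groups and the exposure changes in both. This paper treats that design. Its contributions are as follows.

First, we prove global identification when the exposure effect and the time trend are unknown increasing maps (Theorem~\ref{t:id}). As in Vo et al.\ (2024), the effect is assumed to be the same in both periods. Our relevance condition is sharp, and for constant exposure probabilities it is the condition that the multiplicative model already needs for a unique solution (Theorem~\ref{t:sharp}).

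Second, we determine the statistical cost of not knowing the scale. We give a finite-sample confidence band whose width has exponent $\min(1/2,\theta)$, where $\theta$ compares the change in instrument strength with the size of the time trend (Theorem~\ref{t:band}). A lower bound at each individual law shows that the exponent $\theta$ cannot be improved (Theorem~\ref{t:lower}).

Third, we consider the model with a single unknown link function for both the effect and the trend. There the rate $n^{-1/2}$ is attained for every $\theta$, under a non-degeneracy condition (Theorem~\ref{t:common}).

The identifying equations link different quantiles and cannot be solved one quantile at a time. We view the graph of the effect map as an invariant curve of a relation on the plane. Iteration has been used for identification with continuous exposures by Torgovitsky (2015), D'Haultf{\oe}uille and F\'evrier (2015) and Ishihara (2020). In those papers the iterated maps can be read off the data. Here the time map is unknown and the relation may be many-valued. Our counterexample and lower bound use the classical devices of invariant cones and graph transforms (Katok and Hasselblatt, 1995).

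\section{Structural distribution models for instrumented difference-in-differences}

Let $Z$ be a binary instrument. At time $t=0,1$, let $D_t$ be a binary exposure, $Y_t$ the outcome, and $Y_t^d$ the outcome under exposure $d$. The outcome takes values in an open interval, which we identify with $\R$. We use only the four laws of $(Y_t,D_t)$ given $Z=z$, so the results apply to panels and to repeated cross-sections. All identification statements may be read conditionally on baseline covariates.

\begin{assumption}[Consistency]\label{a:cons}
$Y_t=Y_t^{D_t}$ for $t=0,1$.
\end{assumption}

Write $\HH$ for the set of increasing bijections of $\R$, and $F_{tz}$ for the distribution function of $Y_t^0$ given $Z=z$. The model states that there are $\tau,\varphi\in\HH$ such that, for all $y$,
\begin{align}
\pr\{Y_t^1\le\tau(y)\mid D_t,Z\}&=\pr(Y_t^0\le y\mid D_t,Z), && t=0,1,\label{m1}\\
F_{1z}\{\varphi(y)\}&=F_{0z}(y), && z=0,1.\label{m2}
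\end{align}
Equation \eqref{m1} is a structural distribution model in the sense of Robins; see Vansteelandt and Joffe (2014). It imposes rank similarity, with an effect map $\tau$ common to both groups and both periods. Equation \eqref{m2} is the changes-in-changes restriction for the groups defined by $Z$. The laws $F_{00}$ and $F_{01}$ may differ, and $D_t$ may depend on $Y_t^0$.

For example, \eqref{m1} and \eqref{m2} hold if
\begin{equation}\label{ex}
h(Y_t^d)=\beta d+mt+\gamma Z+U_t+\epsilon_t,
\end{equation}
where $h\in\HH$ is unknown, $U_t$ is an unmeasured confounder, and the law of $U_t+\epsilon_t$ given $Z$ does not depend on $t$. The identity and the logarithm give additive and multiplicative effects. In the general model the effect and the trend need not share a scale, and the sign of the effect may vary with the quantile. Our model restricts distributions where structural mean models restrict means, so neither contains the other.

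For $\sigma\in\HH$ define the observable function
\[
G^\sigma_{tz}(y)=\pr(Y_t\le y,\ D_t=0\mid Z=z)+\pr\{Y_t\le\sigma(y),\ D_t=1\mid Z=z\}.
\]

\begin{proposition}\label{p:set}
Under Assumption~\ref{a:cons}, the observed laws are compatible with \eqref{m1}--\eqref{m2}, with effect map $\sigma$ and time map $\psi$, if and only if
\begin{equation}\label{eq}
G^\sigma_{1z}\{\psi(y)\}=G^\sigma_{0z}(y)\qquad\text{for all } y\in\R \text{ and } z=0,1.
\end{equation}
\end{proposition}

In words, once the exposure effect has been removed, the probability--probability plot of one group against the other must be the same in both periods. From now on we suppose that \eqref{m1}--\eqref{m2} hold.

\section{Inference on an unknown scale}

\subsection{Identification}

Define the exposure probabilities at matched quantiles of the unexposed outcome,
\[
p_{0z}(y)=\pr(D_0=1\mid Y_0^0=y,Z=z),\qquad p_{1z}(y)=\pr\{D_1=1\mid Y_1^0=\varphi(y),Z=z\}.
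\]
Their dependence on $y$ expresses unmeasured confounding. Put $q_{tz}=1-p_{tz}$ and $\Delta_t=p_{t1}-p_{t0}$.

\begin{assumption}[One-directional trend]\label{a:trend}
Either $\varphi(y)\ge y$ for all $y$, or $\varphi(y)\le y$ for all $y$.
\end{assumption}

\begin{assumption}[Regularity]\label{a:reg}
(i) The functions $\tau$ and $F_{tz}$ have continuous positive derivatives. (ii) With $\ell_{tz}=(\logit F_{tz})'$, we have $\ell_{tz}(y)/\ell_{00}(y)\to1$ as $y\to\pm\infty$. (iii) Each $p_{tz}$ extends to a continuous function from $[-\infty,\infty]$ into $(0,1)$.
\end{assumption}

Assumption~\ref{a:trend} holds whenever the trend is a shift on some scale. Assumption~\ref{a:reg}(ii) says that hazard ratios between groups and periods tend to one in the upper tail, and that reversed hazard ratios do so in the lower tail. It holds for outcomes with continuous positive densities on a common compact interval. All of Assumption~\ref{a:reg} holds in \eqref{ex} if $h$ has a continuous positive derivative, $U_t$ has compact support, $\pr(D_t=1\mid U_t,Z)$ is continuous with values in $(0,1)$, and $\epsilon_t$ is a normal, logistic or Student error independent of $(U_t,Z,D_t)$. No bound on $\beta$, $m$ or $\gamma$ is involved.

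\begin{assumption}[Trend relevance]\label{a:rel}
At every $y\in[-\infty,\infty]$,
\[
\Delta_1>|\Delta_0|,\qquad \frac{p_{11}}{p_{10}}>\frac{p_{01}}{p_{00}},\qquad \frac{q_{10}}{q_{11}}>\frac{q_{00}}{q_{01}}.
\]
\end{assumption}

The model and the other assumptions are unchanged if the periods or the groups are relabelled. Assumption~\ref{a:rel} therefore asks that the instrument be stronger in one of the two periods on each of three scales. The last two inequalities follow from the first when $\Delta_0\le0$. Exposure may rise in both groups, for instance from $(p_{00},p_{01})=(0.20,0.25)$ to $(p_{10},p_{11})=(0.40,0.70)$. It is convenient to write
\[
\lambda=\frac{\Delta_0}{\Delta_1},\qquad
\mu=\frac{p_{11}p_{00}-p_{10}p_{01}}{\Delta_1},\qquad
\nu=\frac{q_{10}q_{01}-q_{11}q_{00}}{\Delta_1}.
\]
Then $\lambda+\mu+\nu=1$. Given $\Delta_1>0$, Assumption~\ref{a:rel} reads $|\lambda|<1$, $\mu>0$ and $\nu>0$.

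\begin{theorem}\label{t:id}
Under Assumptions~\ref{a:cons}--\ref{a:rel}, $(\tau,\varphi)$ is the only solution of \eqref{eq} in $\HH\times\HH$.
\end{theorem}

The competing solutions need not be smooth or close to the truth, and they need not satisfy Assumptions~\ref{a:trend}--\ref{a:rel}. Given $Z=z$, the distribution functions of $Y_t^0$ and $Y_t^1$ are $G^\tau_{tz}$ and $G^\tau_{tz}\circ\tau^{-1}$. All average and quantile effects are therefore identified. So are the causal risk difference, risk ratio and odds ratio of any threshold event $\{Y_t>y\}$, whether or not the event is rare. The weight gain outcome analysed by Vo et al.\ (2024) is an event of this kind. If \eqref{m1} is assumed only for $D_t=1$, the same proof identifies effects among the exposed.

To see why three inequalities appear, suppose that the exposure is unconfounded given $Z$, so that the $p_{tz}$ are constants. In the multiplicative structural mean model with true log ratio $\beta_0$, the estimating equation of Vo et al.\ (2024) becomes
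\begin{equation}\label{quad}
(q_{11}+p_{11}\xi)(q_{00}+p_{00}\xi)=(q_{10}+p_{10}\xi)(q_{01}+p_{01}\xi),\qquad \xi=e^{\beta_0-\beta}.
\end{equation}
It determines $\beta_0$ only if $\xi=1$ is its sole positive root.

\begin{theorem}\label{t:sharp}
Let $p_{tz}\in(0,1)$ be constants with $\Delta_1>|\Delta_0|$ and $\mu\nu\ne0$. The following are equivalent.
\begin{enumerate}
\item[(a)] Assumption~\ref{a:rel} holds.
\item[(b)] Equation \eqref{eq} has a unique solution for every law that has these exposure probabilities and satisfies Assumptions~\ref{a:cons}--\ref{a:reg}.
\item[(c)] The only positive root of \eqref{quad} is $\xi=1$.
\end{enumerate}
If they fail, some such law with no exposure effect is compatible with a continuum of other models, each satisfying Assumptions~\ref{a:cons}--\ref{a:reg} and having a non-zero average effect.
\end{theorem}

Up to relabelling, the hypotheses exclude only a Lebesgue null set of exposure probabilities. In this sense, identification on an unknown scale asks no more of the first stage than identification on the multiplicative scale does.

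\subsection{Estimation}

For each $(t,z)$, suppose that we have $n_{tz}$ independent draws from the law of $(Y_t,D_t)$ given $Z=z$. The four samples may be dependent, as they are in a panel after conditioning on the instruments. In asymptotic statements, $n_{tz}/n$ stays bounded away from zero and infinity. Let $\hat G^\sigma_{tz}$ be the sample version of $G^\sigma_{tz}$. With $\bar u=\min(u,1-u)$, $\psi^0=\id$ and $\psi^1=\psi$, set
\[
w_k(u)=\Big\{\frac{\bar u\log(e/\bar u)}{k}\Big\}^{1/2}+\frac{\log(ek)}{k},\qquad
T(\sigma,\psi)=\sup_{y,z}\ \min_{0\le u\le1}\ \max_{t}\ \frac{|\hat G^\sigma_{tz}\{\psi^t(y)\}-u|}{w_{n_{tz}}(u)}.
\]
Let $\mathbb U_k$ be the empirical distribution function of $k$ independent uniform variables, and let $W_k=\sup_u|\mathbb U_k(u)-u|/w_k(u)$. Let $c_\alpha$ be the largest of the $(1-\alpha/4)$-quantiles of the four variables $W_{n_{tz}}$. Our confidence set is
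\[
\mathcal C_n=\{(\sigma,\psi)\in\HH\times\HH:\ T(\sigma,\psi)\le c_\alpha\}.
\]
Its envelopes are confidence bands for $\tau$ and $\varphi$. It involves no smoothing, and it is equivariant under increasing transformations of the outcome. For a compact interval $K$, we measure its size by
\[
R_n(K)=\sup_{(\sigma,\psi)\in\mathcal C_n}\ \sup_{y\in K}\ \{|\sigma(y)-\tau(y)|+|\psi(y)-\varphi(y)|\},
\]
with $\sup\emptyset=0$ and with outer probability where needed.

The rate depends on the tail from which the trend moves mass away. If $\varphi\ge\id$, put
\[
\kappa=\lim_{y\to-\infty}F_{00}(y)/F_{10}(y)\in[1,\infty],\qquad \lambda_*=\lambda(-\infty).
\]
If $\varphi\le\id$, use survival functions and $y\to+\infty$ instead. Statements involving $\kappa$ assume that this limit exists. Define
\[
\theta=\frac{\log(1/|\lambda_*|)}{\log\kappa},
\]
with $\theta=\infty$ when $\kappa=1$ and $\theta=0$ when $\kappa=\infty$.

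\begin{theorem}\label{t:band}
(i) If Assumption~\ref{a:cons} holds and the $F_{tz}$ are continuous, then $\pr\{(\tau,\varphi)\in\mathcal C_n\}\ge1-\alpha$ for all sample sizes.

(ii) Under Assumptions~\ref{a:cons}--\ref{a:rel}, $R_n(K)=o_P(1)$ for every compact interval $K$. If $\theta>1/2$, then $R_n(K)=O_P(n^{-1/2})$. If $\theta\le1/2$, then $R_n(K)=O_P(n^{-s})$ for every $s<\theta$.
\end{theorem}

Coverage does not depend on the strength of the instrument, or on identification. The rates are attained without knowledge of $\theta$. They also hold for any point estimator that minimizes $T$ to within $1$. The slower rates are unavoidable.

\begin{theorem}\label{t:lower}
Let $P$ satisfy Assumptions~\ref{a:cons}--\ref{a:rel} with $\theta<1/2$. Suppose that $\varphi$ has no fixed point, that $\Delta_0$ has no zero in $[-\infty,\infty]$, and that $K$ contains $y$ and $\varphi\{\varphi(y)\}$ for some $y$. For every $s>\theta$ there are laws $P_n$ satisfying the model and Assumptions~\ref{a:cons}--\ref{a:rel}, with the same $\theta$ and with effect maps $\tau_n$, such that
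\[
n^s\sup_K|\tau_n-\tau|\to\infty
\]
while the total variation distance between the laws of the sample under $P_n$ and $P$ tends to zero.
\end{theorem}

Hence no estimator has error $O_P(n^{-s})$ under both $P$ and $P_n$, and no band with coverage $1-\alpha>1/2$ under both has width $O_P(n^{-s})$ under $P$.

The exponent has a simple interpretation. An error in $\tau$ at $y$ is passed on to $\varphi(y)$ after being damped by the factor $\lambda$. The sample reaches about $\log n/\log\kappa$ such steps into the tail, so complete ignorance beyond its range leaves an error of about $n^{-\theta}$. In example \eqref{ex}, Student errors give $\kappa=1$ and standard logistic errors give $\kappa=e^{|m|}$. With logistic errors and the exposure probabilities quoted after Assumption~\ref{a:rel}, the rate is $n^{-1/2}$ for $|m|<\log36$, a trend of almost two error standard deviations. Normal errors with $m\ne0$ give $\kappa=\infty$, and Theorem~\ref{t:lower} then excludes every polynomial rate.

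\section{Extension to a common scale for the effect and the trend}

The slow rates arise because $\tau$ and $\varphi$ may be unrelated. Suppose now, as in \eqref{ex}, that
\begin{equation}\label{common}
h\circ\tau=h+\beta,\qquad h\circ\varphi=h+m,
\end{equation}
for unknown $\beta$ and $m$ and an unknown $h\in\HH$ with a continuous positive derivative. Then $\tau$ and $\varphi$ commute. We may therefore restrict $\mathcal C_n$ to pairs with $\sigma\circ\psi=\psi\circ\sigma$ at no loss of coverage. Regard $\lambda,\mu,\nu$ as functions on the $h$ scale, and put $\omega(y)=\nu(y)/\mu(y+\beta)$.

\begin{theorem}\label{t:common}
Suppose that \eqref{common} and Assumptions~\ref{a:cons}, \ref{a:reg} and \ref{a:rel} hold. The restricted set satisfies $R_n(K)=O_P(n^{-1/2})$ for every compact interval $K$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta m=0$;
\item[(ii)] $m\ne0$, $\beta/m$ is irrational, and $\omega(y+m)\lambda(y)\ne\lambda(y+\beta)\omega(y)$ for at least one $y$;
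\item[(iii)] $\beta m\neq0$, the $p_{tz}$ are constant, and $\beta\log|\lambda|\ne m\log\omega$.
\end{enumerate}
\end{theorem}

Case (i) includes the null hypothesis of no effect. Cases (ii) and (iii) are non-degeneracy conditions with and without confounding. The procedure is the same in all three cases, and normal errors are allowed.

\section{Conclusion}

For continuous outcomes, instrumented difference-in-differences can be used without specifying a scale. A binary instrument and two periods determine both counterfactual distributions under a sharp relevance condition, and a single finite-sample band adapts to the attainable exponent.

Several problems remain. Our results give odds ratios for thresholded continuous outcomes, but they do not solve the logistic structural mean model when only a binary outcome is recorded. We have not treated trends that move different quantiles in opposite directions, or hazard ratios with tail limits other than one. Efficient algorithms for computing the band, and the efficiency bound in the $\sqrt n$ regime, are also open.

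\section*{Supplementary Materials}
\appendix

\section{Identification results}

\subsection{Proof of Proposition~\ref{p:set}}

If the model holds with $(\sigma,\psi)$, consistency and \eqref{m1} give $G^\sigma_{tz}=F_{tz}$. Then \eqref{m2} is \eqref{eq}. Conversely, suppose that \eqref{eq} holds. Put $Y_t^0=Y_t$ if $D_t=0$, $Y_t^0=\sigma^{-1}(Y_t)$ if $D_t=1$, and $Y_t^1=\sigma(Y_t^0)$. Consistency and \eqref{m1} hold by construction. Given $Z=z$, the variable $Y_t^0$ has distribution function $G^\sigma_{tz}$, so \eqref{m2} holds.\qed

\subsection{Normalization and notation}\label{s:norm}

By changing the sign of the outcome if necessary, we may suppose that $\varphi\ge\id$. Apply $\logit F_{00}$ to unexposed outcomes and $\logit F_{00}\circ\tau^{-1}$ to exposed outcomes. Equation \eqref{eq}, the statistic $T$ and the assumptions are preserved when the candidate maps are transformed accordingly. The transformations are $C^1$ diffeomorphisms, so they also preserve rates on compact sets. Except in Sections~\ref{s:sharp} and \ref{s:common}, we therefore take
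\[
\tau=\id,\qquad \logit F_{00}=\id,\qquad\varphi\ge\id.
\]
Write $F_z=F_{0z}$. By Assumption~\ref{a:reg}, the functions $\ell_{01}$ and $\varphi'=1/(\ell_{10}\circ\varphi)$ are continuous and positive and tend to $1$ at $\pm\infty$. They are thus uniformly continuous and bounded away from $0$ and $\infty$, as are $p_{tz}$, $q_{tz}$, $\Delta_1$, $\mu$ and $\nu$. As $x\to-\infty$,
\[
(\log F_z)'(x)\to1,\qquad \varphi(x)/x\to1,\qquad \varphi(x)-x\to\log\kappa.
\]
The last limit follows from $F_{10}\circ\varphi=F_{00}$. The letter $C$ denotes constants that may change from line to line. Put
\[
\Pi_t=\begin{pmatrix}q_{t0}&p_{t0}\\ q_{t1}&p_{t1}\end{pmatrix},\qquad
L=\Pi_1^{-1}\Pi_0=\begin{pmatrix}1-\mu&\mu\\ \nu&1-\nu\end{pmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{left}
(\nu,\mu)L=(\nu,\mu),\qquad(-1,1)L=\lambda\,(-1,1).
\end{equation}
Define
\[
H_{tz}(a,b)=\int_{-\infty}^a q_{tz}\,dF_z+\int_{-\infty}^b p_{tz}\,dF_z,\qquad
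\Lambda_t=(\logit H_{t0},\ \logit H_{t1}).
\]
Then $\Lambda_0(a,a)=\Lambda_1(a,a)$, and
\begin{equation}\label{Hbound}
\max\{F_z(a\wedge b),\ F_z(a\vee b)/C\}\le H_{tz}(a,b)\le F_z(a\vee b).
\end{equation}
The partial derivatives of $\logit H_{tz}$ are $q_{tz}(a)F_z'(a)$ and $p_{tz}(b)F_z'(b)$, each divided by $H_{tz}(1-H_{tz})$. By \eqref{Hbound} and uniform continuity, the Jacobian satisfies
\begin{equation}\label{jac}
\nabla\Lambda_t(a,b)=\operatorname{diag}\{1,\ell_{01}(x)\}\,\Pi_t(x)+o(1)\quad\text{as }|a-x|+|b-x|\to0,
\end{equation}
uniformly in $x\in\R$.

Consider any pair $(\sigma,\psi)\in\HH\times\HH$. For $x\in\R$, let $(a,b)$ be the point on the graph of $\sigma$ with $a\vee b=x$. Put $a'=\varphi^{-1}\{\psi(a)\}$ and $b'=\varphi^{-1}[\sigma\{\psi(a)\}]$, and define
\[
g(x)=b-a,\qquad \Psi(x)=\varphi(a'\vee b'),\qquad \eta(x)=\|\Lambda_1(a',b')-\Lambda_0(a,b)\|_\infty.
\]
The point $(\varphi(a'),\varphi(b'))$ also lies on the graph of $\sigma$. The function $g$ is continuous, $\Psi\in\HH$, and $g\{\Psi(x)\}=\varphi(b')-\varphi(a')$. Moreover $G^\sigma_{0z}(a)=H_{0z}(a,b)$ and $G^\sigma_{1z}\{\psi(a)\}=H_{1z}(a',b')$. Thus \eqref{eq} says that $\eta\equiv0$, and $\sigma=\tau$ says that $g\equiv0$.

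\subsection{Stability of the identifying equation}

We study sequences of pairs $(\sigma_n,\psi_n)$ such that
\begin{equation}\label{S}
\sup_{-c\log n\le x\le\bar x}e^{rx}\eta_n(x)=O(n^{-1/2})\qquad\text{for all } r>1/2,\ c\in(0,1),\ \bar x\in\R.
\end{equation}
Taking $r<1/(2c)$ shows that $\eta_n\to0$ uniformly on each of these intervals. We first linearize the equation near the diagonal. We then show that every candidate is near the diagonal in the lower tail, and finally that it cannot move away.

\begin{lemma}\label{l:local}
There is a constant $C$ such that for every $\varepsilon>0$ the following holds for all small enough $\delta$. For any pair and any $x$ with $|g(x)|\le\delta$, $|g\{\Psi(x)\}|\le\delta$ and $\eta(x)\le\delta$, we have $|\Psi(x)-\varphi(x)|\le C\delta$, and each of
\[
a'-a-\mu(x)g(x),\qquad b'-b+\nu(x)g(x),\qquad g\{\Psi(x)\}-\lambda(x)\varphi'(x)g(x)
\]
is at most $\varepsilon|g(x)|+C\eta(x)$ in absolute value.
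\end{lemma}

\begin{proof}
By \eqref{Hbound}, $\logit H_{00}(a,b)$ lies between $a$ and $b$, and $\logit H_{10}(a',b')$ lies between $a'$ and $b'$. Also $|b'-a'|\le C\delta$. Hence $a,b,a',b'$ all lie within $C\delta$ of $x$, which gives the first claim. Integrate \eqref{jac} along the segments from $(a,a)$ to $(a,b)$ and to $(a',b')$. The limiting matrix in \eqref{jac} for $t=1$ has a uniformly bounded inverse, so
\[
\binom{a'-a}{b'-a}=\{L(x)+o(1)\}\binom{0}{g(x)}+O\{\eta(x)\}
\]
uniformly as $\delta\to0$. This gives the first two bounds. Subtracting the rows, and using $\varphi(b')-\varphi(a')=\{\varphi'(x)+o(1)\}(b'-a')$, gives the third.
\end{proof}

\begin{lemma}\label{l:tail}
Assume \eqref{S}. Let $x_n\to-\infty$ with $x_n\ge-c\log n$ for some $c<1$. Then the iterates of $\Psi_n$ satisfy $\Psi_n^k(x_n)/x_n\to1$ for each $k\in\mathbb Z$, and $g_n(x_n)\to0$.
\end{lemma}

\begin{proof}
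Fix $c'\in(c,1)$. By \eqref{Hbound} with $z=0$, there is $x_0$ such that $|a'\vee b'-x|\le C$ for $x\in[-c'\log n,x_0]$ and large $n$. Since $\varphi(x)/x\to1$, we get $\Psi_n(x_n)/x_n\to1$. For the same reason, $\Psi_n\{(1+\varepsilon)x_n\}<x_n<\Psi_n\{(1-\varepsilon)x_n\}$ eventually, for each small $\varepsilon>0$. Monotonicity gives $\Psi_n^{-1}(x_n)/x_n\to1$. Induction gives the first claim.

Let $v(x)=(e^{a-x},e^{b-x})^\top$. This vector is non-negative and its largest entry is $1$. Given any subsequence, pass to a further one along which $v\{\Psi_n^k(x_n)\}$ converges to some $v_k$ for every $k$. Fix $k$, take $x=\Psi_n^k(x_n)$, and put $x'=a'\vee b'$. We may suppose that $x'-x$ has a finite limit $\zeta$. Since $\varphi'\to1$ at $-\infty$, the vector $(e^{a'-x'},e^{b'-x'})^\top$ tends to $v_{k+1}$. Since $(\log F_z)'\to1$ and $p_{tz}$ converges at $-\infty$,
\[
\frac{H_{0z}(a,b)}{F_z(x)}\to\{\Pi_0(-\infty)v_k\}_z,\qquad
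\frac{H_{1z}(a',b')}{F_z(x)}\to e^{\zeta}\{\Pi_1(-\infty)v_{k+1}\}_z.
\]
This remains true when an entry of $v_k$ or $v_{k+1}$ is zero. The two limits agree because $\eta_n(x)\to0$. Hence $v_{k+1}$ is a positive multiple of $L(-\infty)v_k$.

Let $\pi(v)=\{(-1,1)v\}/\{(\nu,\mu)v\}$, with $\mu$ and $\nu$ evaluated at $-\infty$. As $\mu,\nu>0$, this function is bounded on non-zero non-negative vectors. By \eqref{left}, $\pi(v_0)=\lambda_*^k\pi(v_{-k})$ for all $k\ge1$. Since $|\lambda_*|<1$, we conclude that $\pi(v_0)=0$. Thus $v_0=(1,1)^\top$, which proves the second claim.
\end{proof}

\begin{lemma}\label{l:weight}
Let $s=0$ or $0<s<\theta$, and write $x_-=\max(-x,0)$. For $A$ large enough, the function $B_s(x)=\exp(sx_-+A\arctan x)$ satisfies
\[
\bar k:=\sup_x\frac{|\lambda(x)|\varphi'(x)B_s(x)}{B_s\{\varphi(x)\}}<1,\qquad \sup_x\frac{B_s(x)}{B_s\{\varphi(x)\}}<\infty.
\]
\end{lemma}

\begin{proof}
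Let $\Gamma(x)=|\lambda(x)|\varphi'(x)\exp[s\{x_--\varphi(x)_-\}]$. Its limit at $-\infty$ is $|\lambda_*|\kappa^s<1$, read as $|\lambda_*|$ when $s=0$. Its limit at $+\infty$ is $|\lambda(\infty)|<1$. A fixed point of $\varphi$ minimizes $\varphi-\id$, so there $\varphi'=1$ and $\Gamma=|\lambda|$. Choose $k_0<1$ larger than both limits and than $\max|\lambda|$. The set $\{\Gamma\ge k_0\}$ is compact and contains no fixed point. The function $\arctan\varphi(x)-\arctan x$ is bounded away from zero on this set and is non-negative everywhere. A large $A$ therefore gives $\bar k\le k_0$. The second bound holds because $\kappa<\infty$ when $s>0$.
\end{proof}

\begin{lemma}\label{l:barrier}
Fix $B=B_s$ as in Lemma~\ref{l:weight}. There is $\delta>0$ such that the following is impossible for any pair, any $M>0$ and any $x^*$: $|g(x^*)|=MB(x^*)$, while
\[
|g|\le\min(MB,\delta)\quad\text{and}\quad\eta\le\delta\min(MB,1)\qquad\text{on } I=[\Psi(x^*)\wedge\Psi^{-1}(x^*),\ x^*].
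\]
\end{lemma}

\begin{proof}
Suppose first that $\Psi(x^*)\ge x^*$. Then $x=\Psi^{-1}(x^*)\in I$, and Lemma~\ref{l:local} applies at $x$. Using Lemma~\ref{l:weight} and the Lipschitz continuity of $\log B$, we get
\[
MB(x^*)\le\{|\lambda(x)|\varphi'(x)+\varepsilon+C\delta\}MB(x)\le\{\bar k+C(\varepsilon+\delta)\}e^{C\delta}MB(x^*).
\]
This is false when $\varepsilon$ and $\delta$ are small.

Suppose next that $\Psi(x^*)<x^*$. Then $\Psi(x^*)\in I$, and Lemma~\ref{l:local} applies at $x^*$, where $\eta(x^*)\le\delta|g(x^*)|$. Take $\varepsilon+C\delta<\inf(\mu\wedge\nu)$. If $g(x^*)>0$ then $a'>a$, and if $g(x^*)<0$ then $b'>b$. As $\varphi\ge\id$, the point $(\varphi(a'),\varphi(b'))$ exceeds $(a,b)$ in at least one coordinate. Both points lie on the graph of the increasing function $\sigma$, so the same is true in the other coordinate. Hence $\Psi(x^*)>x^*$, a contradiction.
\end{proof}

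\begin{proposition}\label{p:stab}
Under Assumptions~\ref{a:cons}--\ref{a:rel} and \eqref{S}, $\sigma_n\to\tau$ and $\psi_n\to\varphi$ uniformly on compact sets. The errors are $O(n^{-1/2})$ if $\theta>1/2$, and $O(n^{-s})$ for every $s<\theta$ if $\theta\le1/2$.
\end{proposition}

\begin{proof}
\emph{Convergence.} Fix $c\in(0,1)$ and $\bar x$. The function $B_0$ is bounded away from $0$ and $\infty$. Take $\delta$ from Lemma~\ref{l:barrier}, and any $M>0$ with $MB_0\le\delta$. By Lemma~\ref{l:tail}, there is $x_0$ such that $|g_n|<MB_0$ on $[-c\log n,x_0]$ for all large $n$. The same lemma and monotonicity show that, for $0<c_1<c$ and large $n$,
\begin{equation}\label{inside}
\Psi_n^{\pm1}(x)\ge-c\log n\qquad\text{whenever } x\ge-c_1\log n.
\end{equation}
Suppose that $|g_n|$ reaches $MB_0$ in $(x_0,\bar x]$, and let $x^*$ be the first point where it does. By \eqref{inside}, the interval $I$ lies in $[-c\log n,x^*]$, where $\eta_n\to0$ uniformly. For large $n$ this contradicts Lemma~\ref{l:barrier}. As $M$ can be arbitrarily small,
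\begin{equation}\label{gzero}
\sup_{-c\log n\le x\le\bar x}|g_n(x)|\to0.
\end{equation}

\emph{Rates.} Let $0<s<\theta$, $r>1/2$ and $r\ge s$. Put $c_1=1/(2r)$, fix $c\in(c_1,1)$, and let $M_n=Mn^{-sc_1}$. Then
\[
M_nB_s(x)\ge Me^{-A\pi/2}\exp\{-s(x+c_1\log n)\}.
\]
On $[-c\log n,-c_1\log n]$ this is bounded below by a positive constant, whereas $g_n$ and $\eta_n$ tend to zero. On $[-c_1\log n,\bar x]$, condition \eqref{S} gives $\eta_n(x)\le C\exp\{-r(x+c_1\log n)\}$. This is at most $\delta M_nB_s(x)$ if $M$ is large, where $\delta$ now belongs to $B_s$. By \eqref{inside} and \eqref{gzero}, a first point at which $|g_n|$ reaches $M_nB_s$ would again contradict Lemma~\ref{l:barrier}. Hence $g_n=O(n^{-s/(2r)})$ on compact sets. If $\theta>1/2$, take $s=r\in(1/2,\theta)$. Otherwise take $r$ close to $1/2$ and $s$ close to $\theta$.

\emph{Return to $\sigma_n$ and $\psi_n$.} The map $x\mapsto a$ is an increasing bijection and $|a-x|\le|g_n(x)|$. The bounds for $g_n$ therefore hold for $\sigma_n-\id$ on compact sets. Next, $\Psi_n(\bar x)<\varphi(\bar x)+1$ for large $n$. Indeed, otherwise $x=\Psi_n^{-1}\{\varphi(\bar x)+1\}$ lies in $[-c\log n,\bar x]$, and \eqref{gzero} and Lemma~\ref{l:local} give $\varphi(\bar x)+1=\varphi(x)+o(1)$, which is impossible. Together with \eqref{inside} and \eqref{gzero}, this shows that $g_n\circ\Psi_n\to0$ on compact sets. Lemma~\ref{l:local} thus applies there with arbitrarily small $\varepsilon$, and
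\[
|\psi_n(a)-\varphi(a)|=|\varphi(a')-\varphi(a)|\le C\{|g_n(x)|+\eta_n(x)\}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:id}}

A solution of \eqref{eq} has $\eta\equiv0$. The constant sequence formed from it satisfies \eqref{S}, so it converges to $(\tau,\varphi)$ by Proposition~\ref{p:stab}.\qed

\subsection{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

Since $\mu+\nu=1-\lambda>0$ and $\mu\nu\neq0$, condition (a) fails exactly when $\mu\nu<0$. The roots of \eqref{quad} are $1$ and $-\nu/\mu\ne1$, so (a) and (c) are equivalent. Theorem~\ref{t:id} shows that (a) implies (b). It remains to construct the counterexample when $\mu\nu<0$. In that case $\lambda\in(0,1)$, because $\Delta_0\le0$ would give $\mu,\nu>0$.

We work on the outcome interval $(0,1)$. Let $Y_0^0$ be uniform given $Z$, let $\tau=\id$, and let $D_t$ be independent of $Y_t^0$ given $Z$. Choose $\kappa>1/\lambda$ and a $C^1$ diffeomorphism $\varphi$ of $[0,1]$ such that $\varphi>\id$ in the interior, $\varphi(u)=\kappa u$ near $0$, and $1-\varphi(u)=(1-u)/2$ near $1$. Assumptions~\ref{a:cons}--\ref{a:reg} hold. Here $H_{tz}(a,b)=q_{tz}a+p_{tz}b$. So $\sigma$ solves \eqref{eq} for some $\psi$ if the map $\Phi=(\varphi\times\varphi)\circ L$ carries the graph of $\sigma$ onto itself and preserves its order.

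The vector $v=(|\mu|,|\nu|)^\top$ has unequal positive entries and satisfies $Lv=\lambda v$. Put $\varrho=\log(\kappa\lambda)/\log\kappa\in(0,1)$ and
\[
\chi(u)=u\,(1,1)^\top+\varepsilon u^\varrho v,\qquad 0<u\le\kappa u_0.
\]
For small $u_0$ and $\varepsilon>0$, both coordinates increase, and $\Phi\{\chi(u)\}=\kappa L\chi(u)=\chi(\kappa u)$ for $u\le u_0$. Extend the curve by the successive images of the arc $\mathcal A=\chi([u_0,\kappa u_0])$. We check that these images exist, increase in both coordinates, and converge to $(1,1)$.

Let $\mathcal K=\{d:|(-1,1)d|\le\zeta(\nu,\mu)d\}$, with $\zeta>0$ so small that non-zero elements of $\mathcal K$ have positive entries. By \eqref{left}, $L$ maps $\mathcal K$ into itself. Near the corner $(1,1)$, the map $\Phi$ acts on the displacement $d=(1-a,1-b)^\top$ as $L/2$. For small $\delta$ it therefore maps
\[
\mathcal N=\{(a,b):d\in\mathcal K,\ 0<(\nu,\mu)d\le\delta\}
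\]
into itself. There it halves $(\nu,\mu)d$ and keeps tangent vectors in $\mathcal K$. When $\varepsilon=0$, all images of $\mathcal A$ lie on the diagonal, and some image $\Phi^J(\mathcal A)$ lies in the interior of $\mathcal N$. By $C^1$ continuity, for small $\varepsilon$ the first $J$ images exist and have tangents in $\mathcal K$, and the last of them lies in $\mathcal N$. This completes the check.

The curve is thus the graph of an increasing bijection $\sigma_\varepsilon$ of $(0,1)$ that solves \eqref{eq}. Different values of $\varepsilon$ give different maps. Since $\lambda>0$, the map $\Phi$ preserves the sign of $b-a$. Hence $\sigma_\varepsilon-\id$ has a constant non-zero sign, and the average effect is not zero. Finally, $\sigma_\varepsilon$ has a continuous positive derivative, with limits $|\nu/\mu|$ at $0$ and $1$ at $1$, the latter by \eqref{left}. Also $\Phi$ moves every point forward along the curve. The model given by Proposition~\ref{p:set} therefore satisfies Assumptions~\ref{a:cons}--\ref{a:reg}.\qed

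\section{Estimation results}

\subsection{Proof of Theorem~\ref{t:band}}\label{s:band}

At $(\tau,\varphi)$, the function $\hat G^\tau_{tz}$ is the empirical distribution function of a sample from $F_{tz}$. Choosing $u=F_{0z}(y)$ bounds $T(\tau,\varphi)$ by the maximum of four variables distributed as $W_{n_{tz}}$. A union bound gives (i).

For (ii), we first show that $W_k=O_P(1)$. By symmetry it suffices to consider $u\le1/2$. The process $\{\mathbb U_k(u)-u\}/(1-u)$ is a martingale. Doob's inequality and Bernstein's bound on its moment generating function give, for $j\ge1$,
\[
\pr\Big\{\sup_{u\le2^{-j}}|\mathbb U_k(u)-u|>\zeta\Big\}\le2\exp\Big\{-\frac{k\zeta^2}{C(2^{-j}+\zeta)}\Big\}.
\]
For $\zeta=A\{(2^{-j}j/k)^{1/2}+j/k\}$ with $A\ge1$, this is at most $2e^{-Aj/(2C)}$. Sum over $j\le J=\lceil\log_2(2k)\rceil$. We have $\zeta\le CAw_k(u)$ for $u\in(2^{-j-1},2^{-j}]$, and also for $u\le2^{-J}$ when $j=J$. Thus $W_k$ is tight and $c_\alpha$ is bounded.

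Let $\bar w(u)=\{u\log(e/u)/n\}^{1/2}+\log(en)/n$. This function increases on $[0,1]$, the ratio $\bar w(u)/u$ decreases, and $w_{n_{tz}}\le C\bar w$. Each of the two terms of $G^\sigma_{tz}$ is a value of a subdistribution function that does not depend on $\sigma$. The sample version of such a function can be represented as $\mathbb U_{n_{tz}}$ composed with it. Hence
\[
\sup_{\sigma,y}|\hat G^\sigma_{tz}(y)-G^\sigma_{tz}(y)|\big/\bar w\{G^\sigma_{tz}(y)\}=O_P(1).
\]
Write $H_0=H_{0z}(a,b)$ and $H_1=H_{1z}(a',b')$. Let $\mathcal S_n(A)$ be the non-random set of pairs such that, for every $x$ and $z$, some $u\in[0,1]$ satisfies
\[
|H_t-u|\le A\{\bar w(u)+\bar w(H_t)\},\qquad t=0,1.
\]
By taking $A$ large, the probability that $\mathcal C_n\subset\mathcal S_n(A)$ can be made arbitrarily close to one, uniformly in $n$.

We claim that every sequence of pairs from $\mathcal S_n(A)$ satisfies \eqref{S}. If $u>0$ and $|u'-u|\le A\{\bar w(u)+\bar w(u')\}$, then $|u'-u|\le2A(u\vee u')\bar w(u)/u$. Applying this twice gives $H_1/H_0=1+O\{\bar w(H_0)/H_0\}$ whenever $\bar w(H_0)/H_0$ is small. For $x\le\bar x$ and any $\varepsilon>0$, \eqref{Hbound} gives
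\[
e^{(1+\varepsilon)x}/C\le H_0\le F_z(\bar x)<1.
\]
Choose $\varepsilon$ with $1+\varepsilon<\min(2r,1/c)$. On $[-c\log n,\bar x]$, the product $nH_0$ then exceeds a positive power of $n$. So $\bar w(H_0)/H_0$ tends to zero uniformly and is at most $Cn^{-1/2}e^{-rx}$. As $H_0$ is bounded away from one, $\eta_n(x)$ obeys the same bound. This proves the claim.

Apply Proposition~\ref{p:stab} to a sequence that nearly maximizes the error on $K$ over $\mathcal S_n(A)$. This gives (ii). The argument used only that the threshold for $T$ is $O_P(1)$. Since $T(\tau,\varphi)=O_P(1)$, it also covers approximate minimizers of $T$.\qed

\subsection{Proof of Theorem~\ref{t:lower}}

We place a small bump on the graph of $\tau$ beyond the range of the sample, and transport it forward so that \eqref{eq} continues to hold.

\emph{The transport map.} By \eqref{jac} and the inverse function theorem, the equation $\Lambda_1(a',b')=\Lambda_0(a,b)$ has a unique solution near $(a,a)$ on a strip $|b-a|\le\delta$. The map $\Phi(a,b)=(\varphi(a'),\varphi(b'))$ is $C^1$ on this strip. It satisfies $\Phi(a,a)=(\varphi(a),\varphi(a))$, and $\nabla\Phi(a,b)=\varphi'(a)L(a)+o(1)$ uniformly as $\delta\to0$. We need three consequences.
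\begin{enumerate}
\item[(1)] The matrix $L$ sends the direction $(1-\zeta,1+\zeta)$ to the direction with parameter $\lambda\zeta/\{1+(\mu-\nu)\zeta\}$. If $\zeta_0$ and then $\delta$ are chosen small, $\nabla\Phi$ preserves the cone $|\zeta|\le\zeta_0$.
\item[(2)] The map $\Phi$ multiplies $b-a$ by $\lambda(a)\varphi'(a)+o(1)$.
\item[(3)] By (2) and Lemma~\ref{l:weight}, $|b-a|/B_0(a)$ does not increase along an orbit. An orbit that starts close enough to the diagonal therefore never leaves the strip.
\end{enumerate}

\emph{The alternative law.} Since $\theta<\infty$, we have $\kappa>1$. Fix $c>1$ and $0<l<\log\kappa$. Put $J_0=[-c\log n,\ l-c\log n]$ and $J_j=\varphi^j(J_0)$. For large $n$ these intervals are disjoint, and they move to $+\infty$ as $j$ grows. The condition on $K$ ensures that $J_{j_n}\subset K$ for some $j_n$. As $\varphi(x)-x\to\log\kappa$, we have $j_n=\{c/\log\kappa+o(1)\}\log n$. Also $\pr(Y_1\in J_0\mid Z)\le n^{-c+o(1)}$. Choose $N>j_n$ such that $\pr(Y_0\in J_N\mid Z)\le n^{-2}$.

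On $J_0$, let $\sigma-\id$ be a translate of a fixed, non-zero, sufficiently small $C^1$ function supported in the interior. On $J_j$, $1\le j\le N$, let the graph of $\sigma$ be the image under $\Phi^j$ of its graph on $J_0$. By (1) and (3), this defines an increasing $C^1$ diffeomorphism of $J_j$ that equals the identity near the endpoints. Put $\sigma=\id$ elsewhere. Let $\psi(y)$ be the first coordinate of $\Phi\{y,\sigma(y)\}$ on $J_0\cup\dots\cup J_{N-1}$, and put $\psi=\varphi$ elsewhere.

Obtain $P_n$ from $P$ by replacing $Y_1$ with $\sigma(Y_1)$ on $\{D_1=1,Y_1\in J_0\}$, and $Y_0$ with $\sigma(Y_0)$ on $\{D_0=1,Y_0\in J_N\}$. The probability that this alters any observation in the sample tends to zero. Under $P_n$ we have $G^\sigma_{1z}=F_{1z}$ outside $J_1\cup\dots\cup J_N$, and $G^\sigma_{0z}=F_{0z}$ outside $J_0\cup\dots\cup J_{N-1}$. So \eqref{eq} holds for $y\notin J_0\cup\dots\cup J_{N-1}$. For the remaining $y$, the replacements change neither side of \eqref{eq}, and it holds by the definition of $\Phi$. By Proposition~\ref{p:set}, $P_n$ belongs to the model with $\tau_n=\sigma$.

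The new unexposed outcome laws have continuous positive densities and agree with the old ones outside a compact set. The new exposure probabilities are continuous and also agree with the old ones outside a compact set. Furthermore $\psi>\id$, since $\psi$ maps $J_j$ onto $J_{j+1}$. Assumptions~\ref{a:trend} and \ref{a:reg} therefore hold, with the same $\theta$. Where it has changed, the exposure probability at $y$ equals
\[
\frac{p_{tz}(b)F_z'(b)\dot b}{q_{tz}(a)F_z'(a)\dot a+p_{tz}(b)F_z'(b)\dot b}.
\]
Here dots denote derivatives in $y$, and $(a,b)$ is $(y,\sigma(y))$ for $t=0$ and the corresponding point $(a',b')$ for $t=1$. Since $\log F_z'$ is uniformly continuous, this expression is uniformly close to $p_{tz}(y)$ when $\delta$ and $\zeta_0$ are small. So Assumption~\ref{a:rel} holds as well.

\emph{The separation.} Let $0<\varepsilon<|\lambda_*|$. For small $\delta$, the multipliers in (2) are bounded away from zero, because $\lambda$ has no zero in $[-\infty,\infty]$. In all but a bounded number of the first $j_n$ steps, they exceed $|\lambda_*|-\varepsilon$ in absolute value. Hence
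\[
\sup_K|\sigma-\id|\ge(|\lambda_*|-\varepsilon)^{j_n}/C=n^{-s'+o(1)},\qquad s'=\frac{c\,\log\{1/(|\lambda_*|-\varepsilon)\}}{\log\kappa}.
\]
Choosing $c$ close to $1$ and $\varepsilon$ small makes $s'<s$. This includes the case $\kappa=\infty$, where $s'=0$.\qed

\subsection{Proof of Theorem~\ref{t:common}}\label{s:common}

Assumption~\ref{a:trend} follows from \eqref{common}. If $m=0$, then $\theta=\infty$ and Theorem~\ref{t:band} applies. Let $m\ne0$. As in Section~\ref{s:band}, it suffices to treat a non-random sequence of commuting pairs satisfying \eqref{S}. We work on the $h$ scale, drop the index $n$, and write
\[
g(y)=\sigma(y)-y-\beta,\qquad f(y)=\psi(y)-y-m.
\]
By Proposition~\ref{p:stab} and its proof, $f$ and $g$ tend to zero and Lemma~\ref{l:local} applies on compact sets. On the $h$ scale, the points $a,b,a',b'$ of that lemma are $y$, $y+g(y)$, $y+f(y)$ and $y+f(y)+g\{\psi(y)\}$. A $C^1$ change of scale multiplies the differences between these points by a common factor, up to a relative error $o(1)$. Hence, uniformly on compact sets,
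\begin{equation}\label{c1}
f(y)=\{\mu(y)+o(1)\}g(y)+O(n^{-1/2}),\qquad g\{\psi(y)\}=\{\lambda(y)+o(1)\}g(y)+O(n^{-1/2}).
\end{equation}
It therefore suffices to bound $g$. Commutation means that $f\{\sigma(y)\}=f(y)+g\{\psi(y)\}-g(y)$. Substituting \eqref{c1} on both sides and using $\lambda+\mu-1=-\nu$ gives
\begin{equation}\label{c2}
g\{\sigma(y)\}=\{-\omega(y)+o(1)\}g(y)+O(n^{-1/2}).
\end{equation}
If $\beta=0$, then $g\{\sigma(y)\}$ has the sign of $g(y)$, because $\sigma$ is increasing. Since $\omega>0$, \eqref{c2} forces $g=O(n^{-1/2})$. This proves case (i).

Now let $\beta m\ne0$, and enlarge $K$ so that its length exceeds $|\beta|$. Let $M_n=\max_K|g|$ be attained at $y_n$. Suppose, for a contradiction, that $\sqrt nM_n\to\infty$ and $y_n\to y_*$ along a subsequence. Every point of a compact set $K'$ is carried into $K$ by a bounded number of applications of $\sigma$ or $\sigma^{-1}$. So \eqref{c2} gives $\sup_{K'}|g|=O(M_n)$. Along a further subsequence, the limits
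\[
Q(i,j)=\lim_n\ g\{\psi^i\sigma^j(y_n)\}/g(y_n),\qquad(i,j)\in\mathbb Z^2,
\]
exist. Put $y_{ij}=y_*+im+jβ$. Then $Q(0,0)=1$, and $Q$ is bounded on every set of indices on which $y_{ij}$ is bounded. By \eqref{c1}, \eqref{c2} and commutation,
\[
Q(i+1,j)=\lambda(y_{ij})Q(i,j),\qquad Q(i,j+1)=-\omega(y_{ij})Q(i,j).
\]

In case (ii), compute $Q(i+1,j+1)$ in the two possible orders. This shows that $Q(i,j)=0$ whenever $y_{ij}$ lies in the non-empty open set where $\omega(y+m)\lambda(y)\ne\lambda(y+\beta)\omega(y)$. Since $\beta/m$ is irrational, this happens for some $(i,j)$ with $i\le0$. The recursions make $Q(0,0)$ a multiple of this $Q(i,j)$, a contradiction.

In case (iii), if $\lambda=0$ then $Q(0,0)=\lambda Q(-1,0)=0$, a contradiction. Otherwise $|Q(i,j)|=|\lambda|^i\omega^j$. Take $j$ to be an integer nearest to $-im/\beta$. Then $y_{ij}$ is bounded, while
\[
\log|Q(i,j)|=i\{\log|\lambda|-(m/\beta)\log\omega\}+O(1)
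\]
is unbounded above as $i$ ranges over $\mathbb Z$. This contradiction completes the proof.\qed

\end{document}
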